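\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of the hole probability asymptotics for the cut-off Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi_L$ be the Gaussian Free Field on a closed surface, truncated to the Laplace eigenvalues at most $L$. Rivera proved that $\phi_L$ is positive on a smooth domain $D$ with probability $\exp\big(-(\frac2\pi\capa(D)+o(1))\ln^2\sqrt L\big)$. We give a short proof of this theorem. The upper bound comes from one application of Gaussian concentration to an average of local maxima of the field. No decomposition of the field and no result on the lattice free field is needed, and the leading term of the heat kernel replaces H\"ormander's spectral asymptotics. Surfaces with boundary are also covered.
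\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting and main results}

Let $(\Sigma,g)$ be a smooth compact connected Riemannian surface without boundary, with distance $d$ and nonnegative Laplacian $\Delta$. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\Delta$ and $(\psi_n)_{n\ge0}$ a corresponding real orthonormal basis of eigenfunctions. Given independent standard Gaussian variables $\xi_n$, the \textbf{cut-off Gaussian Free Field} (CGFF) is
\[
\phi_L=\sum_{0<\lambda_n\le L}\frac{\xi_n}{\sqrt{\lambda_n}}\,\psi_n .
\]
The \textbf{capacity} of an open set $D\subset\Sigma$ is
\[
\capa(D)=\inf\Big\{\tfrac12\|\nabla h\|_2^2\ \Big|\ h\in C^\infty(\Sigma),\ \int_\Sigma h=0,\ h\ge1\text{ on }D\Big\}.
\]
Our purpose is to give a simple proof of the following result of Rivera \cite[Theorem 1]{riv}.

\begin{thm}\label{main}
If $D$ is a non-empty proper open subset of $\Sigma$ with smooth boundary, then
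\[
\lim_{L\to\infty}\frac{\ln\prob(\phi_L>0\text{ on }D)}{\ln^2\sqrt L}=-\frac2\pi\capa(D).
\]
\end{thm}

Throughout the paper, $L\ge1$ and
\[
t=\ln\sqrt L,\qquad m=\sqrt{2/\pi}.
\]
The proof uses two estimates on the field, both established below. The first concerns its covariance, and also that of the auxiliary field
\[
\tilde\phi_L=e^{\Delta/L}\phi_L=\sum_{0<\lambda_n\le L}e^{\lambda_n/L}\frac{\xi_n}{\sqrt{\lambda_n}}\,\psi_n .
\]

\begin{prop}\label{cov}
For $X=\phi_L$ and for $X=\tilde\phi_L$, uniformly in $L\ge1$ and $x,y\in\Sigma$,
\[
\E[X(x)X(y)]=-\frac1{2\pi}\ln\max\big(d(x,y),L^{-1/2}\big)+O(1).
\]
\end{prop}

The second says that the maximum is about $mt$, even on a rather small disk.

\begin{prop}\label{max}
\begin{enumerate}
\item[(a)] There is $C$ such that $\prob(\|\phi_L\|_\infty\ge mt+u)\le Ce^{-4u/m}$ for all $L\ge1$ and $u\ge0$.
\item[(b)] For each $m'\in(0,m)$ there is $C$ such that, for all $L\ge1$ and every geodesic disk $B$ of radius $\rho\le1$,
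\[
\E\Big[\sup_B\phi_L\Big]\ge m'\ln\big(\rho\sqrt L\big)-C.
\]
\end{enumerate}
\end{prop}

We prove Proposition \ref{max} in section \ref{s:max}, Theorem \ref{main} in section \ref{s:hole} and Proposition \ref{cov} in section \ref{s:cov}. Section \ref{s:bd} treats Dirichlet boundary conditions. The appendix contains the proofs of two classical lemmas.

\subsection{Comparison with earlier proofs}

Theorem \ref{main} is the analogue of a theorem of Bolthausen, Deuschel and Giacomin \cite{bdg} on the planar lattice free field, and \cite{riv} follows their plan. The hard part is the upper bound. One splits the field into a coarse part and a fine part. If the coarse part is high on most of $D$, one pays the capacity. If it is not, one shows that the fine part has many nearly independent chances to make the sum negative. Splittings also underlie the recent second order estimate of Fels, Louidor and Wu \cite{flw} for the planar lattice field, and the results of Feldheim, Feldheim and Muirhead \cite{ffm} for stationary fields with a spectral singularity. These two papers concern other models, and \cite{flw} reaches a precision that we do not attempt.

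We do not split the field. We place small disks $B_i$ in $D$, give them weights $w_i$ taken from the equilibrium measure of $\overline D$, and consider
\[
F=\sum_i w_i\sup_{B_i}\phi_L .
\]
By linearity of expectation, $\E F$ is about $mt$, whatever the dependence between the disks. On the other hand, $F$ is a supremum of Gaussian variables whose variances are at most about $1/(2\capa(D))$. If $\phi_L<0$ on $D$ then $F\le0$, and \textbf{Gaussian concentration} bounds the probability of this by roughly $\exp(-m^2t^2\capa(D))$. This is the sharp bound. Since only the \emph{expectation} of a local maximum enters, the lower tail estimate that \cite{riv} imports from \cite{bdg} is no longer needed.

The closest precedent we know for this step is due to Sznitman \cite[Section 4]{szn}, who applies the Borell--TIS inequality to equilibrium-weighted sums with one free point in each box; see also \cite{nit,cn}. There the inequality is applied to the harmonic part of the lattice field, and the expected supremum is an error term. Here it is applied to the whole field, in the opposite tail, and the expected supremum is the main term.

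Several other ingredients are standard. Comparison with a branching random walk is a usual tool for log-correlated maxima \cite{bz,drz}. Our lower bound is the shift argument of \cite{bdg,riv}. The dual description of capacity is classical, and versions of it appear in \cite{riv,ffm}. The table lists what changes.

\begin{center}
\small
\begin{tabular}{|p{3cm}|p{5.5cm}|p{4.2cm}|}
\hline
\textbf{Step}&\textbf{In \cite{riv}}&\textbf{Here}\\ \hline
Covariance&H\"ormander's theorem, stationary phase&leading term of the heat kernel\\ \hline
Maximum, from above&derivative estimates, Sobolev inequality, union bound&Jensen's inequality\\ \hline
Maximum, from below&Slepian's lemma and the lattice theorem of \cite{bdg}&greedy path in a tree\\ \hline
Hole probability, from below&barrier&shift by the same barrier\\ \hline
Hole probability, from above&two scales, dichotomy, modulus of continuity, decorrelation, Slepian's lemma&one concentration inequality\\ \hline
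Dual form of the capacity&elliptic boundary value problem, smoothing&Hahn--Banach theorem\\ \hline
\end{tabular}
\end{center}

\subsection{Notation and standard tools}

We write $B(x,r)$ for the open geodesic disk and $V=\Vol(\Sigma)$. Constants $c,C>0$ may change from line to line and never depend on $L$. Let $U_L$ be the span of the $\psi_n$ with $0<\lambda_n\le L$, with scalar product $\langle u,v\rangle_\nabla=\int g(\nabla u,\nabla v)$. The functions $\psi_n/\sqrt{\lambda_n}$ form an orthonormal basis of $U_L$, so $\phi_L$ is a standard Gaussian vector in this space.

We use three textbook results.

\medskip
\noindent\textbf{The heat kernel.} The kernel $p_s(x,y)=\sum_{n\ge0}e^{-s\lambda_n}\psi_n(x)\psi_n(y)$ of $e^{-s\Delta}$ is a probability density in $y$, and
\begin{equation}\label{heat}
p_s(x,y)=\frac1{4\pi s}e^{-d(x,y)^2/4s}+O(1)\qquad\text{uniformly in }0<s\le1,\ x,y\in\Sigma .
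\end{equation}
This is the first term of the Minakshisundaram--Pleijel expansion \cite{mp}; see \cite[Chapter VI]{cha} or \cite[Theorem 2.30]{bgv}. The leading coefficient of that expansion is $1+O(d^2)$, which may be replaced by $1$ because $s^{-1}d^2e^{-d^2/4s}$ is bounded.

\medskip
\noindent\textbf{Gaussian concentration} \cite[Theorem 5.6]{blm}. If $F$ is a $\sigma$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{conc}
\prob(F\le\E F-u)\le e^{-u^2/2\sigma^2}\qquad(u\ge0).
\end{equation}
This applies to a supremum of linear forms whose variances are all at most $\sigma^2$.

\medskip
\noindent\textbf{The Sudakov--Fernique inequality} \cite[Theorem 2.2.3]{at}. If $(X_i)$ and $(Y_i)$ are finite centered Gaussian families with $\E(X_i-X_j)^2\ge\E(Y_i-Y_j)^2$ for all $i,j$, then $\E\max X_i\ge\E\max Y_i$.

\medskip
We also use the elementary fact that the expected maximum $e_b$ of $b$ independent standard Gaussian variables satisfies $e_b\sim\sqrt{2\ln b}$ as $b\to\infty$.

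\section{The maximum of the CGFF}\label{s:max}

In this section we deduce Proposition \ref{max} from Proposition \ref{cov}.

\subsection{The right tail}

\begin{proof}[Proof of Proposition \ref{max}(a)]
Let $\gamma=4/m$, so that $\gamma^2=8\pi$. We have $\phi_L(x)=\int p_{1/L}(x,y)\tilde\phi_L(y)\,dy$, and $p_{1/L}\le CL$ by \eqref{heat}. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
e^{\gamma\|\phi_L\|_\infty}\le CL\int_\Sigma e^{\gamma|\tilde\phi_L(y)|}\,dy .
\end{equation}
By Proposition \ref{cov}, $\Var\tilde\phi_L(y)\le t/2\pi+C$, so $\E e^{\gamma|\tilde\phi_L(y)|}\le Ce^{2t}$. Since $L=e^{2t}$, we get $\E e^{\gamma\|\phi_L\|_\infty}\le Ce^{4t}=Ce^{\gamma mt}$. Markov's inequality concludes the proof.
\end{proof}

\subsection{The expected maximum on a disk}

\begin{proof}[Proof of Proposition \ref{max}(b)]
By Proposition \ref{cov}, there is $C_0$ such that for all $x\ne y$,
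\begin{equation}\label{incr}
\E\big(\phi_L(x)-\phi_L(y)\big)^2\ge\frac1\pi\Big(\ln\big(\sqrt L\,d(x,y)\big)-C_0\Big).
\end{equation}

There is $c>0$ with the following property. For $M\ge2$ and $r\le1$, every disk $B(x,r)$ contains $b=\lceil cM^2\rceil$ disks of radius $r/M$ at mutual distances at least $r/M$. Indeed, take as centers a maximal $3r/M$-separated subset of $B(x,r/2)$. The disks of radius $3r/M$ around these points cover $B(x,r/2)$, so comparing areas shows that there are at least $cM^2$ of them. As $e_b\sim2\sqrt{\ln M}$, we can fix $M$ so large that
\[
a\,e_b\ge m'\ln M,\qquad\text{where }a=\sqrt{\frac{\ln M}{2\pi}} .
\]

Let $k$ be the largest integer with $(k+1)\ln M\le\ln(\rho\sqrt L)-C_0$. It suffices to show that $\E\sup_B\phi_L\ge m'k\ln M$, which is clear if $k\le0$. Otherwise, iterate the above packing $k$ times, starting from $B$. The centers of the last disks are points $x_\omega\in B$ indexed by words $\omega\in\{1,\dots,b\}^k$. If $\omega$ and $\omega'$ first differ at the $j$-th letter, then $d(x_\omega,x_{\omega'})\ge\rho M^{-j}$.

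Attach an independent standard Gaussian variable $Z_w$ to each word $w$, and set
\[
Y_\omega=a\,(Z_{\omega_1}+Z_{\omega_1\omega_2}+\dots+Z_{\omega_1\cdots\omega_k}).
\]
For $\omega,\omega'$ as above, \eqref{incr} gives
\[
\E\big(\phi_L(x_\omega)-\phi_L(x_{\omega'})\big)^2\ge\frac{(k+1-j)\ln M}{\pi}=\E(Y_\omega-Y_{\omega'})^2 .
\]
By the Sudakov--Fernique inequality, $\E\sup_B\phi_L\ge\E\max_\omega Y_\omega$. Now choose $\omega_1$ to maximize $Z_{\omega_1}$, then $\omega_2$ to maximize $Z_{\omega_1\omega_2}$, and so on. By independence, each step contributes $a\,e_b$ in expectation. Hence $\E\max_\omega Y_\omega\ge k\,a\,e_b\ge m'k\ln M$.
\end{proof}

\section{Hole probability for the CGFF}\label{s:hole}

Fix $D$ as in Theorem \ref{main} and let $P_L=\prob(\phi_L>0\text{ on }D)$. If $\overline D=\Sigma$, no continuous function with zero mean is positive on $D$, and both sides in the theorem equal $-\infty$. We therefore assume $\overline D\ne\Sigma$, so that $\capa(D)<\infty$. Also $\capa(D)>0$, because every $h$ in the definition of the capacity satisfies $\|\nabla h\|_2^2\ge\lambda_1\|h\|_2^2\ge\lambda_1\Vol(D)$. The theorem is the conjunction of Propositions \ref{lower} and \ref{upper}.

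\subsection{The lower bound}

\begin{prop}\label{lower}
$\displaystyle\liminf_{L\to\infty}t^{-2}\ln P_L\ge-m^2\capa(D)$.
\end{prop}

\begin{proof}
By Proposition \ref{max}(a), there is $A=mt+O(1)$ such that the symmetric set $S=\{u\in U_L\mid\|u\|_\infty<A\}$ has probability at least $1/2$. Let $h$ be smooth, with zero mean and $h\ge1$ on $D$. Its projection $h_L$ on $U_L$ satisfies $\|\nabla h_L\|_2\le\|\nabla h\|_2$ and $\eps_L:=\|h-h_L\|_\infty\to0$ (Lemma \ref{approx}). For large $L$, the function $f=Ah_L/(1-\eps_L)$ belongs to $U_L$ and is at least $A$ on $D$. Changing variables in the Gaussian density and using the symmetry of $S$, we get
\[
P_L\ge\prob(\phi_L-f\in S)=e^{-\|\nabla f\|_2^2/2}\,\E\big[\mathbf 1_S(\phi_L)\cosh\langle\phi_L,f\rangle_\nabla\big]\ge\tfrac12e^{-\|\nabla f\|_2^2/2}.
\]
Since $\|\nabla f\|_2\le(m+o(1))\,t\,\|\nabla h\|_2$, the result follows on optimizing over $h$.
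\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
$\displaystyle\limsup_{L\to\infty}t^{-2}\ln P_L\le-m^2\capa(D)$.
\end{prop}

Define the energy of a Borel probability measure $\mu$ on $\Sigma$ by
\[
I(\mu)=\sum_{n\ge1}\frac1{\lambda_n}\Big(\int\psi_n\,d\mu\Big)^2=\lim_{L\to\infty}\Var\Big(\int\phi_L\,d\mu\Big).
\]
We need two deterministic lemmas. The first, proved in the appendix, supplies the weights.

\begin{lm}\label{dual}
There is a probability measure $\mu$ on $\overline D$ with $I(\mu)\le1/(2\capa(D))$.
\end{lm}

The second, proved in section \ref{s:cov}, says that small displacements of the mass do not increase the limiting variance.

\begin{lm}\label{move}
Let $\mu$ be a probability measure on $\overline D$ with $I(\mu)<\infty$, and let $0<\eps<1/2$. Let $\sigma_L^2$ be the supremum of $\Var\big(\int\phi_L(Tx)\,d\mu(x)\big)$ over all Borel maps $T:\overline D\to\overline D$ that move each point by at most $2L^{-\eps}$. Then $\limsup_{L\to\infty}\sigma_L^2\le I(\mu)$.
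\end{lm}

\begin{proof}[Proof of Proposition \ref{upper}]
Take $\mu$ from Lemma \ref{dual}, fix $m'\in(0,m)$ and $\eps\in(0,1/2)$, and let $r=L^{-\eps}$. By compactness, $\overline D$ has a finite Borel partition $(Q_i)$ with $Q_i\subset B(x_i,r)$ and $x_i\in\overline D$. Since $\partial D$ is smooth, $D\cap B(x_i,r)$ contains a disk $B_i$ of radius $cr$, where $c\in(0,1)$ depends only on $D$. The disks $B_i$ are allowed to overlap. Set
\[
F=\sum_i\mu(Q_i)\sup_{B_i}\phi_L=\sup_{(y_i)\in\prod_iB_i}\ \sum_i\mu(Q_i)\,\phi_L(y_i).
\]
By the first expression and Proposition \ref{max}(b),
\[
\E F\ge m'(1-2\eps)\,t-C,
\]
which is positive for large $L$. Each sum in the second expression equals $\int\phi_L(Tx)\,d\mu(x)$, where $T$ sends $Q_i$ to $y_i$. This map moves points by at most $2r$, so the sum has variance at most $\sigma_L^2$. Since $\phi_L$ and $-\phi_L$ have the same law, \eqref{conc} yields
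\[
P_L=\prob(\phi_L<0\text{ on }D)\le\prob(F\le0)\le\exp\Big(-\frac{(\E F)^2}{2\sigma_L^2}\Big).
\]
By Lemmas \ref{dual} and \ref{move}, $\limsup t^{-2}\ln P_L\le-m'^2(1-2\eps)^2\capa(D)$. Let $m'\to m$ and $\eps\to0$.
\end{proof}

\begin{rem}
The smoothness of $\partial D$ served only to find the disks $B_i$, so a Lipschitz boundary is enough. The wall can also be moved. For fixed $\beta<m$, shift by $(A-\beta t)h_L/(1-\eps_L)$ in the lower bound and estimate $\prob(F\le\beta t)$ in the upper bound. This gives
\[
\lim_{L\to\infty}t^{-2}\ln\prob(\phi_L>-\beta t\text{ on }D)=-(m-\beta)^2\capa(D).
\]
So the left tail estimate for the maximum in \cite[Theorem 4]{riv}, which is an input there, follows from the argument, with its exact constant for smooth $D$.
\end{rem}

\section{The covariance function}\label{s:cov}

We now prove Proposition \ref{cov} and Lemma \ref{move}. In both cases we compare the sharp cut-off with the heat kernel cut-off
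\[
\Gamma_s(x,y)=\sum_{n\ge1}\frac{e^{-s\lambda_n}}{\lambda_n}\psi_n(x)\psi_n(y)=\int_s^\infty\big(p_u(x,y)-V^{-1}\big)\,du .
\]

\subsection{A preliminary estimate}

\begin{lm}\label{green}
Uniformly in $0<s\le1$ and $x,y\in\Sigma$,
\begin{equation}\label{gs}
\Gamma_s(x,y)=-\frac1{2\pi}\ln\max\big(d(x,y),\sqrt s\big)+O(1).
\end{equation}
As $s\to0$, $\Gamma_s$ converges pointwise to a function $\Gamma$ with values in $(-\infty,+\infty]$. The convergence is uniform on $\{d\ge\delta\}$ for each $\delta>0$, so $\Gamma$ is continuous off the diagonal.
\end{lm}

\begin{proof}
For $u\ge1$, the eigenfunction expansion and the Cauchy--Schwarz inequality give
\begin{equation}\label{large}
|p_u(x,y)-V^{-1}|\le e^{-(u-1)\lambda_1}\sqrt{p_1(x,x)p_1(y,y)}\le Ce^{-\lambda_1u}.
\end{equation}
With \eqref{heat}, this shows that $\Gamma_s=\frac1{4\pi}\int_s^1e^{-d^2/4u}\,\frac{du}u+O(1)$, where $d=d(x,y)$. Split the integral at $\max(d^2,s)$. The first piece is $O(1)$ because $e^{-d^2/4u}\le4u/d^2$. The second is $-\ln\max(d^2,s)+O(1)$ because $0\le1-e^{-d^2/4u}\le d^2/4u$ and $d$ is bounded. This proves \eqref{gs}. In particular $\Gamma_s\to+\infty$ on the diagonal. On $\{d\ge\delta\}$, \eqref{heat} shows that $p_u$ is bounded uniformly in $u\le1$, which gives the uniform convergence.
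\end{proof}

\subsection{Proof of Proposition \ref{cov}}

The covariance of $X$ is $\sum_{n\ge1}w(\lambda_n)\psi_n(x)\psi_n(y)$ with $w(\lambda)=\mathbf 1_{\lambda\le L}\,e^{\theta\lambda/L}/\lambda$, where $\theta=0$ for $\phi_L$ and $\theta=2$ for $\tilde\phi_L$. Writing $v=\lambda/L$, we have
\[
\Big|w(\lambda)-\frac{e^{-\lambda/L}}\lambda\Big|=\frac{e^{-v}}L\cdot\frac{|\mathbf 1_{v\le1}\,e^{(\theta+1)v}-1|}v\le\frac{e^3}L\,e^{-\lambda/L}.
\]
By the Cauchy--Schwarz inequality and \eqref{heat},
\[
\big|\E[X(x)X(y)]-\Gamma_{1/L}(x,y)\big|\le\frac{e^3}L\sqrt{p_{1/L}(x,x)\,p_{1/L}(y,y)}\le C.
\]
The proposition now follows from \eqref{gs}.\qed

\subsection{Proof of Lemma \ref{move}}

The kernels $\Gamma_s$, $s\le1$, are uniformly bounded below, and $\iint\Gamma_s\,d\mu\,d\mu\le I(\mu)$ by the eigenfunction expansion. By Fatou's lemma, $\iint\Gamma\,d\mu\,d\mu\le I(\mu)$. As $\Gamma=-\frac1{2\pi}\ln d+O(1)$, the function $\ln d$ is integrable for $\mu\otimes\mu$, and the diagonal has measure zero.

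Take any sequence $L\to\infty$ and any maps $T=T_L$ as in the lemma, and let $s=L^{-2}$. Since $1\le e^{1/L}e^{-s\lambda}$ for $\lambda\le L$,
\begin{align*}
\Var\Big(\int\phi_L(Tx)\,d\mu(x)\Big)&=\sum_{0<\lambda_n\le L}\frac1{\lambda_n}\Big(\int\psi_n(Tx)\,d\mu(x)\Big)^2\\
&\le e^{1/L}\iint\Gamma_s(Tx,Ty)\,d\mu(x)\,d\mu(y).
\end{align*}
For $x\ne y$, the last integrand tends to $\Gamma(x,y)$ by Lemma \ref{green}. To dominate it, put $\delta=\max(d(Tx,Ty),1/L)$. This quantity is bounded, so
\[
d(x,y)\le\delta+4L^{-\eps}\le\delta+4\delta^\eps\le C\delta^\eps .
\]
Hence, by \eqref{gs},
\[
|\Gamma_s(Tx,Ty)|\le C(1+|\ln\delta|)\le C\eps^{-1}\big(1+|\ln d(x,y)|\big).
\]
By dominated convergence, the double integral tends to $\iint\Gamma\,d\mu\,d\mu\le I(\mu)$. Since the sequence and the maps were arbitrary, the lemma follows.\qed

\medskip
Together with the appendix, this completes the proof of Theorem \ref{main}.

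\section{The case of a surface with boundary}\label{s:bd}

Now let $\Sigma$ be compact and connected, with smooth non-empty boundary and interior $\mathring\Sigma$. Define $\phi_L$ using the Dirichlet eigenfunctions $(\psi_n)_{n\ge1}$. In the definition of the capacity, replace smooth functions with zero mean by functions in $C_c^\infty(\mathring\Sigma)$. We recover the corresponding result of \cite[Section 5]{riv}.

\begin{thm}
The limit in Theorem \ref{main} holds for every non-empty open set $D$ with smooth boundary such that $\overline D\subset\mathring\Sigma$.
\end{thm}

\begin{proof}
Extend the metric smoothly to the double of $\Sigma$. This gives a closed surface containing $\Sigma$, with heat kernel $\hat p$. We use its distance and its disks. Let $p$ be the Dirichlet heat kernel of $\Sigma$, which is nonnegative and has mass at most $1$.

For $y\in\mathring\Sigma$, the function $\hat p_s(\cdot,y)-p_s(\cdot,y)$ solves the heat equation in $\Sigma$, with zero initial data and boundary values $\hat p_s(\cdot,y)$. These values are nonnegative. By \eqref{heat} for $\hat p$, they are bounded for $s\le1$ and $y\in\overline D$. The maximum principle then shows that $p$ satisfies \eqref{heat} on $\overline D\times\overline D$, and satisfies the upper bound in \eqref{heat} everywhere.

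Delete the term $V^{-1}$ throughout. The proofs of Lemma \ref{green} and Proposition \ref{cov} give the same estimates on $\overline D\times\overline D$, and the corresponding upper bounds everywhere. This is all that is used in Proposition \ref{max}(a), in Proposition \ref{max}(b) for disks contained in $D$, and in Lemmas \ref{move} and \ref{approx}. Only two further changes are needed.
\begin{itemize}
\item Since $p$ may have mass less than $1$, add $1$ to the right side of \eqref{jensen}.
\item In the proof of Lemma \ref{dual}, inequality \eqref{sep} is obtained for $h\in C_c^\infty(\mathring\Sigma)$ and must be extended to $h\in U_L$. Apply it to $\chi_jh$, where the cut-off $\chi_j$ vanishes near $\partial\Sigma$, equals $1$ at distance at least $1/j$ from $\partial\Sigma$, and has gradient $O(j)$. The remaining collar has area $O(1/j)$, and $h=O(1/j)$ on it. So $\|\nabla(\chi_jh)\|_2\to\|\nabla h\|_2$, while $\chi_jh=h$ on $\overline D$ for large $j$.
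\end{itemize}
The proofs of Propositions \ref{lower} and \ref{upper} then apply, with $h\in C_c^\infty(\mathring\Sigma)$ in the first.
\end{proof}

\section{Appendix}

\subsection{Eigenfunction expansions}

\begin{lm}\label{approx}
Let $h$ be smooth with zero mean, and let $h_L=\sum_{0<\lambda_n\le L}\langle h,\psi_n\rangle_2\,\psi_n$. Then $\|\nabla h_L\|_2\le\|\nabla h\|_2$, and $h_L\to h$ uniformly.
\end{lm}

\begin{proof}
The first claim is Bessel's inequality for $\langle\cdot,\cdot\rangle_\nabla$. For the second, the numbers $\lambda_n\langle h,\psi_n\rangle_2=\langle\Delta h,\psi_n\rangle_2$ are square summable. Moreover, by \eqref{heat} and \eqref{large},
\[
\sum_{n\ge1}\frac{\psi_n(x)^2}{\lambda_n^2}=\int_0^\infty s\,\big(p_s(x,x)-V^{-1}\big)\,ds\le C .
\]
By the Cauchy--Schwarz inequality, $h_L$ converges uniformly. Its limit is its $L^2$ limit $h$.
\end{proof}

\subsection{The capacity}

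\begin{proof}[Proof of Lemma \ref{dual}]
Let $\kappa=\capa(D)\in(0,\infty)$. Consider two convex subsets of $C(\overline D)$: the open set $\mathcal O=\{u\mid\min u>1\}$, and the set $\mathcal K$ of restrictions of smooth functions $h$ with zero mean and $\|\nabla h\|_2^2\le2\kappa$. They are disjoint, since otherwise $h/\min_{\overline D}h$ would contradict the definition of $\kappa$.

By the Hahn--Banach and Riesz theorems, there is a non-zero finite signed measure $\mu$ on $\overline D$ such that $\int h\,d\mu\le\int u\,d\mu$ for all $h\in\mathcal K$ and $u\in\mathcal O$. The right side is bounded below on $\mathcal O$, which is stable under adding nonnegative functions, so $\mu\ge0$. Normalize $\mu$ to have mass $1$ and let $u$ decrease to the constant $1$. By homogeneity, every smooth $h$ with zero mean satisfies
\begin{equation}\label{sep}
\int h\,d\mu\le\frac{\|\nabla h\|_2}{\sqrt{2\kappa}} .
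\end{equation}
Take $h=\sum_{0<\lambda_n\le L}\lambda_n^{-1}\big(\int\psi_n\,d\mu\big)\psi_n$. Both $\int h\,d\mu$ and $\|\nabla h\|_2^2$ equal the partial sum of $I(\mu)$ over $0<\lambda_n\le L$. By \eqref{sep}, this sum is at most $1/(2\kappa)$. Let $L\to\infty$.
\end{proof}

\end{document}
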